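\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Lp}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\len}{length}
\def\le{\leqslant}
\def\ge{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Hitting times and escape rates for H\'enon maps]{A dichotomy for hitting times and escape rates at every point of the H\'enon attractor}
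\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study small holes in the H\'enon attractor, equipped with its SRB measure, at Benedicks--Carleson parameters. At every non-periodic point, however closely the critical orbits approach it, the local escape rate is $1$ and visits to small discs are Poisson, as the radius tends to zero in a set of logarithmic density one. At periodic points the normalised escape rate stays away from $0$ and $1$ at most scales. These results follow from two estimates which hold for all centres and all small radii: an exponential bound on the proportion of a disc which returns to it at a given time, and a formula for the survival probability on all time scales.
\end{abstract}

\maketitle

\section{Introduction and main result}
\label{sec:intro}

A small ball in a chaotic system can be viewed as a target or as a hole. In the first case one asks for the law of the first hitting time, and in the second for the exponential rate at which mass escapes. After dividing by the measure of the ball, the two questions often produce the same number \cite{BDT}. This number is expected to be $1$ if the centre is not periodic, and less than $1$ if it is.

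For many uniformly expanding systems this dichotomy is known at every centre \cite{BuY, KL, FP}, and for hitting times it is also known for Manneville--Pomeau maps \cite{FFTV}. Critical points make the problem harder, since the measure piles up along their orbits. For interval maps with recurrent critical points, the results in \cite{FF, FFT, DT1} concern special centres, or centres which the critical orbits approach slowly. Demers and Todd \cite{DT2} treated every centre for unimodal maps with finite postcritical set, and found that periodic points in this set have their own value of the escape rate; see also \cite{BF} for Misiurewicz maps. For the H\'enon attractor, Chazottes and Collet \cite{CC} proved a Poisson law at almost every centre, and a functional version is in \cite{BuS}. These proofs discard a set of centres where short returns are not controlled, so they give no information about a prescribed point.

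In this paper we treat every point of the H\'enon attractor. Here there are infinitely many critical points, their orbits may be dense, and the invariant measure is singular. So we can neither induce away from the postcritical set nor compute the measure of a hole, as is done in \cite{DT2}. Instead we show that any arc of the attractor which comes back close to itself must have been stretched or displaced, and use analyticity to turn this into an estimate on measures.

The maps we consider are
\[
f(X,Y)=(1-aX^2+Y,\,bX),
\]
where $(a,b)$ lies in the set of positive Lebesgue measure constructed by Benedicks and Carleson \cite{BC}. Thus $a$ is close to $2$ and $b>0$ is small. The construction allows any growth exponent $c<\log 2$ along the critical orbits, and we take $c$ close to $\log 2$; see Section~\ref{sec:structure} for details. Let $P$ be the fixed point in the first quadrant, $W$ its unstable manifold and $\Lambda=\overline W$ the attractor. By \cite{BY1}, $\Lambda$ is the support of a unique SRB measure $\mu$, which is mixing.

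For $z\in\Lambda$, the hole $H_\ve(z)$ is the open disc of radius $\ve$ about $z$. We write $\mathfrak e(H_\ve(z))$ for the upper or the lower limit, as $n\to\infty$, of
\[
-\frac1n\log\mu\big(\{x: f^j(x)\notin H_\ve(z),\ j=0,\ldots,n-1\}\big).
\]
All our statements hold for both choices. The \emph{logarithmic density} of a set $\cE\subset(0,1)$ is the limit of $|\log s|^{-1}\int_{\cE\cap(s,1)}d\ve/\ve$ as $s\to0$. Upper and lower densities are defined likewise.

\begin{theorem}
\label{thm:main}
Let $f$ be as above and let $z$ be any point of $\Lambda$.
\begin{enumerate}
\item[(a)] If $z$ is not periodic, there is a set $\cE_z$ of logarithmic density one such that
\[
\lim_{\ve\to0,\ \ve\in\cE_z}\frac{\mathfrak e(H_\ve(z))}{\mu(H_\ve(z))}=1 .
\]
The set $\cE_z$ contains all but finitely many terms of any sequence $\ve_i\to0$ for which $\mu(H_{2\ve_i}(z))/\mu(H_{\ve_i}(z))$ is bounded.
\item[(b)] If $z$ is periodic, then for every $\delta>0$ there is $\omega>0$ such that
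\[
\omega\le\frac{\mathfrak e(H_\ve(z))}{\mu(H_\ve(z))}\le1-\omega
\]
for all $\ve$ outside a set of upper logarithmic density at most $\delta$.
\end{enumerate}
\end{theorem}

The main step is the following bound on returns, which has no exceptional centres or radii.

\begin{theorem}
\label{thm:returns}
There are $C,\kappa,\ve_0>0$ such that for all $z\in\Lambda$, $\ve<\ve_0$ and $k\ge1$,
\[
\mu\big(H_\ve(z)\cap f^{-k}H_\ve(z)\big)\le Ce^{-\kappa k}\mu(H_{2\ve}(z))+2\mu(H_\ve(z))^2 .
\]
\end{theorem}

Decay of correlations is useful here only when $k$ exceeds a large multiple of $|\log\ve|$. The content of the theorem lies in the smaller values of $k$.

\subsection{Hitting time statistics}

Let $r_H(x)=\inf\{k\ge1:f^k(x)\in H\}$. Following \cite{BDT}, for $\alpha,t>0$ and $H=H_\ve(z)$ put
\[
L_{\alpha,t}(H)=\frac{-1}{t\mu(H)^{1-\alpha}}\log\mu\Big(r_H>\frac t{\mu(H)^\alpha}\Big).
\]
The classical hitting time law is the case $\alpha=1$.

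\begin{theorem}
\label{thm:HTS}
For all $\alpha,t>0$, Theorem~\ref{thm:main} holds with $L_{\alpha,t}(H)$ in place of $\mathfrak e(H)/\mu(H)$, with the same sets $\cE_z$. Moreover, if $z\in\Lambda$ is not periodic and $\ve\to0$ in $\cE_z$, then the $\mu$-distribution of
\[
\#\{1\le j\le t/\mu(H_\ve(z)): f^j(x)\in H_\ve(z)\}
\]
converges to the Poisson law with mean $t$.
\end{theorem}

Our last result describes all small holes at once. For $H=H_\ve(z)$ define
\[
\theta(H)=\frac{\mu(H\cap\{r_H>\log^2\ve\})}{\mu(H)},\qquad Q(H)=\frac{\mu(H_{2\ve}(z))}{\mu(H)},
\]
and let $p(H)$ be the least $k\ge1$ with $H\cap f^{-k}H\ne\emptyset$.

\begin{theorem}
\label{thm:uniform}
There are $C,\kappa,\ve_0>0$ such that for all $z\in\Lambda$, $\ve<\ve_0$ and $n\ge1$, the hole $H=H_\ve(z)$ satisfies
\begin{gather}
\Big|\frac{-\log\mu(r_H>n)}{n\,\mu(H)}-\theta(H)\Big|\le C\Big(\ve^\kappa+\frac{\log^2\ve}n\Big),\label{eq:survival}\\
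\theta(H)\ge\max\Big\{\frac1{C\log(2Q(H))},\ 1-CQ(H)e^{-\kappa p(H)}-\ve^\kappa\Big\}.\label{eq:theta}
\end{gather}
Moreover, $\theta(H)\mu(H)r_H$ converges in law to a standard exponential variable as $\ve\to0$ through all radii, uniformly in $z\in\Lambda$.
\end{theorem}

\begin{remark}
We do not know whether any radii need to be excluded in Theorem~\ref{thm:main}(a). The difficulty is a sharp fold of the attractor which only just enters the hole but carries most of its mass. At periodic points we do not claim that a limit exists. For $\mu$-almost every $z$ no small radii are excluded, since there $Q(H_\ve(z))=\ve^{-o(1)}$ by \cite{Y1} and $p(H_\ve(z))$ is at least a constant multiple of $|\log\ve|$ by \cite{STV}.
\end{remark}

\subsection{Structure of the paper}

Section~\ref{sec:structure} lists the facts we use from \cite{BC, BY1, BY2}. In Section~\ref{sec:shrink} we show that all small arcs in $\Lambda$ shrink exponentially in backward time. This is an analogue of the exponential shrinking of components for interval maps \cite{R}. Section~\ref{sec:return} contains the central geometric estimate, on arcs which return close to themselves. In Section~\ref{sec:holemeas} we convert it into bounds on measures. Section~\ref{sec:functional} places the hole in a Young tower and proves Theorems~\ref{thm:returns} and~\ref{thm:uniform}. The remaining theorems are deduced in Section~\ref{sec:completion}.

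Notation: $C$ and $\kappa$ denote large and small positive constants, which may depend on $f$ and change from line to line. They never depend on the centre of the hole, nor does the meaning of `$\ve$ small'. A constant is \emph{absolute} if it depends neither on $f$ nor on the choices in the Benedicks--Carleson construction. We write $x_j=f^j(x)$.

\section{Structure of the attractor}
\label{sec:structure}

\subsection{The Benedicks--Carleson parameters}

Let $\chi>0$ be a small absolute constant; finitely many upper bounds will be imposed on it. The construction in \cite{BC} starts from any $c<\log2$. One then chooses, in order, a small recurrence exponent $\alpha_0$, a narrow critical strip, an interval $[a_0,a_1]\subset(0,2)$ close to $2$, and finally a small upper bound for $b$. We take
\[
c>\log2-\chi/2,\qquad \alpha_0\ll\chi,\qquad b\ll2-a<\chi .
\]

Let $\lambda\approx-2$ be the unstable eigenvalue of $P$. There is an entire curve $\psi:\bC\to\bC^2$ with $\psi(0)=P$, $\psi(\R)=W$ and $f(\psi(t))=\psi(\lambda t)$. Rescale it so that $\diam\psi(\{|t|\le2\})\le1/100$, and put $W_0=\psi([-1,1])$. We use the following properties, with $c_1=1/10$.

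\begin{enumerate}
\item[(H1)] $\Lambda\subset[1-a-10b,1+10b]\times[-2b,2b]$. Also, $\Lambda$ lies in a closed topological disc bounded by an arc of $W$ and a segment in $\{X<0\}$.
\item[(H2)] There is a \emph{critical set} $\cC\subset W$, of upper box dimension less than $1/2$.
\item[(H3)] For each $x\in W_0$, every time $t\ge0$ is either \emph{free} or \emph{bound}, and $0$ is free. Let $v_0\ne0$ be tangent to $W$ at $x$ and $v_j=Df^j(x)v_0$. If $t\le t'$ are free, then
\begin{equation}
\label{eq:free}
|v_{t'}|\ge C^{-1}e^{c_1(t'-t)}|v_t| .
\end{equation}
If $t$ is free and all times strictly between $t$ and $t+q$ are bound, then
\begin{equation}
\label{eq:bound}
\|Df^q(x_t)\|\ge C^{-1}e^{-\chi q}2^q\qquad\text{and}\qquad\dist(x_t,\cC)\le Ce^{-c_1q}.
\end{equation}
\end{enumerate}

For (H1) see \cite[Lemma 4.4]{BC} and \cite[Proposition 4.1]{MV}, or \cite[Section 2]{BS}. Properties (H2) and (H3) are in \cite{BC, BY1}, with summaries in \cite[Section 3]{ACF} and \cite[Section 2]{BP}. They correspond to the statements there as follows.

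The number of critical points of generation $g$ grows at most exponentially, at a rate independent of $b$, and each is within $Cb^{g/1080}$ of one of lower generation. So $\cC$ has box dimension $O(1/|\log b|)$, which is (H2).

By \cite{BY1}, whenever an orbit in $W$ makes a free return to the critical strip, it is in tangential position to some $\zeta\in\cC$, say at distance $d$. It is then bound to the orbit of $\zeta$ for a time $p\le5|\log d|$, over which the tangent vector gains a factor $e^{cp/3}$. With the expansion outside the strip, this gives \eqref{eq:free} and the second part of \eqref{eq:bound}. The first part of \eqref{eq:bound} is the growth $\|Df^q(\zeta)\|\ge C^{-1}e^{cq}$, carried over to the bound orbit by the bound period distortion estimate at the cost of a factor $e^{O(\alpha_0q)}$.

We take $c$ close to $\log2$ because the lower bound in \eqref{eq:bound} is then almost the largest growth possible.

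\begin{lemma}
\label{lem:upper}
If $b$ is small enough, then $\|Df^n(x)\|\le Ce^{\chi n}2^n$ for all $x\in\Lambda$ and $n\ge0$.
\end{lemma}

\begin{proof}
Let $T(X)=1-aX^2$ and let $-w<-1$ be its negative fixed point. Then
\[
w^2-T(X)^2=a(w^2-X^2)(w-1+aX^2)\ge\tfrac14T'(X)^2(w^2-X^2)\qquad(|X|\le1).
\]
Hence $|(T^n)'|\le2^nw/\sqrt{w^2-1}$ on $[-1,1]$. So there is $n_0$ such that, for $b=0$ and all $a\in[a_0,a_1]$, we have $\|Df^{n_0}\|<e^{\chi n_0}2^{n_0}$ on $[-1,1]\times\{0\}$. By (H1) and continuity the same holds on $\Lambda$ for small $b$. Now iterate.
\end{proof}

We will often use that $|\det Df|=b$, that $f^{-1}$ is also a quadratic polynomial, and that $f$ is $5$-Lipschitz on $\{|X|\le1.2\}\subset\bC^2$.

\begin{lemma}
\label{lem:region}
There are a compact set $D\supset\Lambda$ in $\R^2$ and a compact arc $S_0\subset W^s(P)$ such that $\partial D\subset W_0\cup S_0$.
\end{lemma}

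\begin{proof}
The local stable manifold $S$ of $P$ crosses the strip $|Y|\le2b$ near $X=1/2$. Let $D^+$ be the part of the disc in (H1) lying on or to the right of $S$. Its boundary lies in $S$ and an arc of $W$.

Every orbit in $\Lambda$ enters $D^+$ within a bounded time $n_0$. Indeed, while $X\le-0.45$ each iterate increases $X$ by a definite amount, as $b\ll2-a$. A point to the left of $S$ with $X>-0.45$ is mapped to the right of $S$. So $\bigcup_{j=0}^{n_0}f^{-j}D^+$ contains $\Lambda$. Take for $D$ a high enough preimage of this set.
\end{proof}

\subsection{The tower}

Benedicks and Young \cite{BY2} showed that $\mu$ is modelled by a tower with exponential tails, in the sense of \cite{Y2}. This is a measure preserving system $(\Delta,F,\mu_\Delta)$ with a factor map $\pi$ onto $(\Lambda,f,\mu)$, a level function $\ell\ge0$ and a countable Markov partition $\cM$. An \emph{$n$-cylinder} is an element of $\bigvee_{j=0}^{n-1}F^{-j}\cM$. We use the following properties; for the last two see \cite[Sections 3 and 4]{Y2}.

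\begin{enumerate}
\item[(T1)] $\mu_\Delta(\ell\ge n)\le Ce^{-\kappa n}$. Over the base $\{\ell=0\}$, the angle between $E^u$ and $E^s$ is bounded below. If $y$ and $F^j(y)$ are both in the base, then $\|Df^j(\pi y)|_{E^u}\|\ge C^{-1}e^{\kappa j}$.
\item[(T2)] $\diam\pi(F^kZ)\le Ce^{-\kappa k}$ for every $2k$-cylinder $Z$.
\item[(T3)] Collapsing stable curves gives an expanding tower, with reference measure $\bar m$ and transfer operator $\Lp$. Its invariant density is bounded away from $0$ and $\infty$. The logarithms of this density, and of the Jacobians of all inverse branches of iterates, are uniformly Lipschitz on elements of $\cM$ in a symbolic metric. For some $\varsigma>0$ with $\int e^{2\varsigma\ell}d\bar m<\infty$, put
\[
\|\phi\|_*=\sup e^{-\varsigma\ell}|\phi|,\qquad\|\phi\|=\|\phi\|_*+\sup_{Z\in\cM}\mathrm{Lip}(e^{-\varsigma\ell}\phi|_Z).
\]
Then $\Lp$ is bounded in $\|\cdot\|$ and, if $d\ge1$ is the period of the tower, $\Lp^d$ has a spectral gap on each of the $d$ cyclic classes.
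\end{enumerate}

For $\mu$-almost every $x$, with $\tau_x$ a unit vector in $E^u_x$, the limit
\[
\psi_x(t)=\lim_{n\to\infty}f^n\big(x_{-n}+t\,Df^{-n}(x)\tau_x\big)
\]
is the entire parametrisation of the unstable manifold of $x$ (see \cite{BLS}). The curves $f\circ\psi_x$ and $\psi_{f(x)}$ differ by a real linear change of parameter. The formula for the conditional densities of an SRB measure \cite{LY} says that on unstable arcs the conditional measures of $\mu$ are normalised Lebesgue measure in the real parameter $t$. In particular $\psi_x(\R)\subset\Lambda$.

\begin{lemma}
\label{lem:size}
There is a measurable function $0<s(x)\le1/40$, with $\mu(s<u)\le Cu^\kappa$ for all $u>0$, such that $|\psi_x(t)-x-t\tau_x|\le|t|/2$ for all complex $t$ with $|t|\le s(x)$.
\end{lemma}

\begin{proof}
Let $u_j(x)=|Df^{-j}(x)\tau_x|$, and let $\varpi(x)$ be the sine of the angle between $E^u_x$ and $E^s_x$. Put
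\[
S(x)=1+\sum_{j\ge1}\|Df^{j-1}(x_{1-j})\|\,u_j(x)^2,\qquad S^*(x)=\sup_{i\ge0}u_i(x)S(x_{-i}).
\]
Moving down to the base and using (T1),
\[
\varpi(\pi y)\ge C^{-1-\ell(y)},\qquad u_j(\pi F^jy)\le C^{1+\ell(y)+\ell(F^jy)}e^{-\kappa j}.
\]
So for small $\nu>0$, $\int\varpi^{-\nu}d\mu$ is finite and $\int u_j^\nu\,d\mu$ decays exponentially. Decomposing vectors along $E^u\oplus E^s$, and computing the contraction on $E^s$ from the determinant, gives
\[
\|Df^j(x_{-j})\|\,u_j(x)^2\le\frac{u_j(x)}{\varpi(x_{-j})}+\frac{u_j(x)^3}{\varpi(x)} .
\]
By H\"older's inequality and the subadditivity of $u\mapsto u^\nu$, small positive powers of $S$, and then of $S^*$, are integrable. Thus $s=1/(40S^*)$ has the required tail.

Fix $n$ and $|t|\le s(x)$. For $0\le i\le n$ let $\xi_i=f^{n-i}(x_{-n}+tDf^{-n}(x)\tau_x)-x_{-i}$. The quadratic term of $f$ at a displacement $\xi$ has size at most $2|\xi|^2$. So if $|\xi_j|\le2|t|u_j(x)$ for $i<j\le n$, then
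\[
|\xi_i-tDf^{-i}(x)\tau_x|\le\sum_{j=1}^{n-i}2\|Df^{j-1}(x_{1-i-j})\||\xi_{i+j}|^2\le8|t|^2u_i(x)^2S(x_{-i})\le\tfrac12|t|u_i(x).
\]
By downward induction this holds for $i=0$. Let $n\to\infty$.
\end{proof}

\section{Shrinking of arcs}
\label{sec:shrink}

\subsection{Analytic control of small arcs}

For a compact interval $J$ with midpoint $t_0$, let $E_h(J)$ be the image of $\{|\mathrm{Im}\,w|\le h\}$ under $w\mapsto t_0+\frac{|J|}2\cos w$. This is a filled ellipse. It contains the $|J|h^2/4$-neighbourhood of $J$, and $E_h(J')\subset E_h(J)$ when $J'\subset J$. By the three lines theorem, an entire function or curve $\phi$ satisfies
\begin{equation}
\label{eq:three}
\sup_{E_{uh}(J)}|\phi|\le\big(\sup_J|\phi|\big)^{1-u}\big(\sup_{E_h(J)}|\phi|\big)^u,\qquad0\le u\le1 .
\end{equation}

\begin{definition}
An entire curve $\phi:\bC\to\bC^2$ is \emph{$h$-tame on $J$} if $\phi(J)\subset\Lambda$ and $\diam\phi(E_h(J))\le1/10$.
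\end{definition}

The next two lemmas play the role of Yomdin's local volume estimates \cite{Yo}.

\begin{lemma}
\label{lem:tame}
Let $L\ge1$ be an integer. If $\phi$ is $h$-tame on $J$ and $\diam f^j\phi(J)\le5^{-2L-3}$ for $0\le j\le n$, then $f^j\circ\phi$ is $2^{-\lceil n/L\rceil}h$-tame on $J$ for $0\le j\le n$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:three} to $\phi-\phi(t_0)$ with $u=1/2$. This gives $\diam\phi(E_{h/2}(J))\le5^{-L}/10$. So $f^j\circ\phi$ is $h/2$-tame for $j\le L$. Now repeat with $f^L\circ\phi$.
\end{proof}

\begin{lemma}
\label{lem:length}
Let $n\ge1$ and $J\subset[-1,1]$, with $|J|\ge e^{-n^2}$ and $\diam f^j\psi(J)\le5^{-2L-3}$ for $0\le j\le n$. Then for each such $j$, the part of $f^j\psi(J)$ in any disc of radius $d$ has length at most $Cn^24^{n/L}d$.
\end{lemma}

\begin{proof}
Let $\phi=f^j\circ\psi$, $h=2^{-\lceil n/L\rceil}$ and $\varrho=|J|h^2/4$. Since $\psi$ is $1$-tame on $J$, the curve $\phi$ is $h$-tame on $J$. Hence $|\phi'|\le1/\varrho$ within distance $\varrho/2$ of $J$. On $J$ itself, $|\phi'|\ge C^{-n}$.

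Cover $J$ by $Ch^{-2}$ complex discs of radius $\varrho/4$ centred on $J$. For each of them, choose orthonormal coordinates of $\R^2$ in which the two components of $\phi'$ have equal modulus at the centre. By Jensen's formula each component has at most $C(n+|\log\varrho|)\le Cn^2$ zeros in the disc. So $\phi(J)$ splits into at most $Cn^2h^{-2}$ arcs, each monotone in two orthogonal directions. Such an arc has length at most $4d$ in a disc of radius $d$.
\end{proof}

\subsection{Approximation by arcs of low generation}

An arbitrary arc of $\Lambda$ may lie deep inside a bound period, where (H3) says little. We replace it by a nearby arc of $W$ with a short history. This refines the area argument used in \cite{BC} to show that $\overline W$ attracts an open set.

\begin{lemma}
\label{lem:approx}
The following hold for all large $m$.
\begin{enumerate}
\item[(a)] Every point of $\Lambda$ is within $Cb^{m/2}$ of $f^m(W_0)$.
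\item[(b)] For every arc $\gamma\subset\Lambda$ with $\diam\gamma\ge b^{m/4}$, there is an interval $J\subset[-1,1]$ such that $f^m\psi(J)$ lies in the $Cb^{m/2}$-neighbourhood of $\gamma$ and has diameter at least $C^{-1}2^{-m}\diam\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $f^m(D)\supset\Lambda$ has area at most $Cb^m$, and $f^m(S_0)$ lies within $Cb^m$ of $P$. A disc of radius $Cb^{m/2}$ centred in $\Lambda$ must therefore meet $\partial f^m(D)$, which gives (a).

Since $f$ is quadratic, $\log|\psi|\le C2^m$ on $\{|t|\le|\lambda|^m\}$. Neither coordinate of $\psi$ is constant. So by Jensen's formula $f^m(W_0)$ has at most $C2^m$ points with a horizontal or vertical tangent.

One coordinate projection of $\gamma$ has length at least $\frac12\diam\gamma$. We suppose it is the projection to the $X$-axis, the other case being identical. It contains a closed interval $I$ with
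\[
|I|\ge C^{-1}2^{-m}\diam\gamma\gg b^{m/2}
\]
such that $I\times\R$ misses these $C2^m$ points, the endpoints of $f^m(W_0)$, and $f^m(S_0)$. Over $I$, the curve $f^m(W_0)$ consists of finitely many disjoint monotone graphs. Each component of $f^m(D)\cap(I\times\R)$ is thus a band $\{g_-(X)\le Y\le g_+(X)\}$ between two of them, possibly equal. A subarc $\gamma'$ of $\gamma$ crosses $I\times\R$ inside one band.

As $\int_I(g_+-g_-)\le Cb^m$, we have $g_+-g_-\le b^{m/2}$ off a set of measure $Cb^{m/2}$. Given $X$ in the middle third of $I$, choose $X'<X<X''$ outside this set and within $Cb^{m/2}$ of $X$. A piece of $\gamma'$ crosses $[X',X'']\times\R$, and its endpoints have heights within $b^{m/2}$ of $g_-(X')$ and $g_-(X'')$. Since $g_-(X)$ lies between these two numbers, the piece passes within $Cb^{m/2}$ of $(X,g_-(X))$. So the graph of $g_-$ over the middle third of $I$ is the required arc.
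\end{proof}

\subsection{Exponential shrinking}

Put $c_2=c_1/20$ and $\beta=c_2/2$.

\begin{proposition}
\label{prop:shrink}
There are an absolute constant $\delta_0>0$ and a constant $\delta_1>0$ such that the following hold for every arc $\gamma\subset\Lambda$ and all $n\ge0$.
\begin{enumerate}
\item[(a)] If $\diam f^j\gamma\le\delta_0$ for $0\le j\le n$, then $\diam\gamma\le Ce^{-c_2n}$.
\item[(b)] If $\diam\gamma\le\delta_1$, then $\diam f^{-n}\gamma\le Ce^{-c_2n}(\diam\gamma)^\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $L$ with $4^{1/L}\le e^{c_1/10}$, and let $\delta_0=5^{-2L-4}$. For (a), suppose that $n$ is large and $\diam\gamma>e^{-c_2n}$. Let $m=\lceil c_2n/10\rceil$. As $b$ is small, $b^{m/4}\le5^{-n}$. Lemma~\ref{lem:approx}(b) gives an interval $J$ with $|J|\ge C^{-1}10^{-m}e^{-c_2n}$, which we shorten so that
\[
|J|=e^{-2c_2n}=e^{-c_1n/10}.
\]
The diameter of $f^j\psi(J)$ is at most $C5^m|J|$ for $j\le m$, and at most $\delta_0+C5^nb^{m/2}$ for $m\le j\le n$. Both bounds are below $5\delta_0$. By Lemma~\ref{lem:length}, each of these curves has length at most $K_nd$ in any disc of radius $d$, where $K_n=Cn^2e^{c_1n/10}$.

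If $\psi(t)$ has a free time $j\in[n/2,n]$, then $|(f^j\circ\psi)'(t)|\ge C^{-1}e^{c_1n/2}$. So these $t\in J$ lie in a set of measure at most $CnK_ne^{-c_1n/2}$.

For any other $t\in J$, let $j<n/2$ be the last free time before $n$. By (H3), $|(f^j\circ\psi)'(t)|\ge C^{-1}$, and $f^j\psi(t)$ is within $d=Ce^{-c_1n/2}$ of $\cC$. By (H2), the $d$-neighbourhood of $\cC$ is covered by $Cd^{-1/2}$ discs of radius $2d$. So these $t$ lie in a set of measure at most $CnK_nd^{1/2}$. In total $|J|\le Cn^3e^{-3c_1n/20}$, which is false for large $n$. This proves (a).

If an arc has diameter greater than $\delta_0$, its image has diameter at least $\delta_0/C$. By (a) there is therefore a fixed $n_1$ such that one of its next $n_1$ images again has diameter greater than $\delta_0$. Repeating this, all its forward images have diameter greater than $\delta_1:=5^{-n_1}\delta_0$.

Now let $\diam\gamma\le\delta_1$ and $i=\lfloor\log_5(\delta_1/\diam\gamma)\rfloor$. Then $\diam f^i\gamma\le\delta_1$, so $\diam f^j\gamma\le\delta_0$ for all integers $j\le i$. By (a), $\diam f^{-n}\gamma\le Ce^{-c_2(n+i)}$, and (b) follows.
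\end{proof}

\section{Returning arcs}
\label{sec:return}

The aim of this section is the following uniform estimate. It holds whatever the direction of the arc and whatever its position relative to the critical orbits.

\begin{proposition}
\label{prop:return}
There are $\sigma,R_0>0$ such that for every arc $\gamma\subset\Lambda$ and every $k\ge1$ with $R:=\diam(\gamma\cup f^k\gamma)\le R_0$,
\[
\diam\gamma\le Ce^{-\sigma k}R .
\]
\end{proposition}

Throughout this section $R$ is small and $N=|\log R|$.

\subsection{Linearisation along split pseudo-orbits}

Fix $0<\eta\le\beta/1000$ and let $M=R^{-\eta}$. Let $I\ni0$ be an interval of at most $N^2$ integers, and let $(z_j)_{j\in I}$ be points of $\Lambda$ with $|f(z_j)-z_{j+1}|\le R$. For $i\le j$ put $A_{i,j}=Df(z_{j-1})\cdots Df(z_i)$ and $A_{j,i}=A_{i,j}^{-1}$.

\begin{definition}
The sequence $(z_j)$ is \emph{$M$-split} if there are lines $E^u_j,E^s_j$, carried to one another by the $A_{i,j}$, such that the sine of the angle between $E^u_j$ and $E^s_j$ is at least $1/M$, and $\|A_{i,j}|_{E^u_i}\|\ge1/M$ for all $i\le j$.
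\end{definition}

Write $u_{i,j}=\|A_{i,j}|_{E^u_i}\|$ and $s_{i,j}=\|A_{i,j}|_{E^s_i}\|$. For $i\le j$ the determinant gives $u_{i,j}s_{i,j}\le Mb^{j-i}$, so $s_{i,j}\le M^2b^{j-i}\le M^3u_{i,j}$. Define the dominant growth from time $0$ by
\[
\pi_j=u_{0,j}\quad(j\ge0),\qquad\pi_j=s_{0,j}\quad(j\le0).
\]
Consecutive $\pi_j$ have bounded ratios. Since $\|A_{i,j}\|\le M(u_{i,j}+s_{i,j})$, for $i$ between $0$ and $j$ we have
\begin{equation}
\label{eq:pi}
\|A_{i,j}\|\le2M^4\frac{\pi_j}{\pi_i},\qquad\frac{\pi_j}{\pi_i}\ge M^{-2},\qquad\text{and}\quad\pi_j\ge M^{-2}b^{-|j|}\ \text{ if }j\le0 .
\end{equation}
Decompose $v=v^u+v^s$ along $E^u_0\oplus E^s_0$. The \emph{expanding side} of $v$ is $I\cap[0,\infty)$ if $|v^u|>|v^s|$, and $I\cap(-\infty,0]$ otherwise.

\begin{lemma}
\label{lem:linear}
Let $(z_j)$ be $M$-split and let $R$ be small. Suppose that $j\in I$ satisfies $R\pi_j\le R^{\beta/4}$, and that $x,x'$ are within $2R$ of $z_0$. Then $\|Df^j(x)\|\le3M^4\pi_j$. If $j$ is on the expanding side of $v$, then $|Df^j(x)v|\ge\pi_j|v|/(3M)$. If also $v=x-x'$, then $|f^j(x)-f^j(x')|\ge\pi_j|v|/(3M)$.
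\end{lemma}

\begin{proof}
On the expanding side, $|A_{0,j}v|\ge\pi_j|v|/(2M)$. So all three claims follow from
\begin{equation}
\label{eq:lin}
\|Df^l(x)-A_{0,l}\|\le R^{\beta/8}\pi_l\qquad\text{for $l$ between $0$ and $j$,}
\end{equation}
the last by integrating along the segment from $x'$ to $x$.

Suppose $j\ge0$. By \eqref{eq:pi}, $R\pi_l\le M^2R^{\beta/4}$ for $0\le l\le j$. The differences $\xi_l=f^l(x)-z_l$ satisfy
\[
|\xi_l|\le\|A_{0,l}\||\xi_0|+C\sum_{i<l}\|A_{i+1,l}\|(R+|\xi_i|^2).
\]
If $|\xi_i|\le M^7R\pi_i$ for $i<l$, the right side is at most $CN^2(M^6+M^{20}R^{\beta/4})R\pi_l$, which is less than $M^7R\pi_l$. By induction, $|\xi_l|\le M^7R\pi_l\le M^9R^{\beta/4}$ for all $l\le j$. Next,
\[
Df^l(x)-A_{0,l}=\sum_{i<l}A_{i+1,l}\big(Df(f^ix)-Df(z_i)\big)Df^i(x).
\]
If \eqref{eq:lin} holds for $i<l$, then $\|Df^i(x)\|\le3M^4\pi_i$, and the sum has norm at most $CN^2M^{17}R^{\beta/4}\pi_l\le R^{\beta/8}\pi_l$. This proves \eqref{eq:lin}.

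For $j<0$ apply the same argument to the quadratic map $f^{-1}$. Here $f^{-1}(z_{i+1})-z_i$ and $Df^{-1}(z_{i+1})-A_{i+1,i}$ are $O(R)$, which changes only the constants $C$.
\end{proof}

We begin the proof of Proposition~\ref{prop:return}. Define absolute constants
\[
C_0=2/c_2,\qquad\eta_0=\beta/10^4,\qquad\eta_1=c_1\eta_0/100,\qquad\sigma=\eta_1/(10C_0).
\]
If $k\ge C_0N$, Proposition~\ref{prop:shrink}(b) gives $\diam\gamma\le Ce^{-c_2k}\le Ce^{-c_2k/2}R$. For bounded $k$ there is nothing to prove. It remains to obtain a contradiction when $R$ is small, $k$ is large and
\begin{equation}
\label{eq:contra}
k\le C_0N,\qquad\diam\gamma>e^{-\sigma k}R\ \ (\ge R^2).
\end{equation}

\subsection{The case $k\le\eta_0N$}

Fix $z\in\gamma$. Let $A=Df^k(z)$, with eigenvalues $|\lambda_1|\ge|\lambda_2|$, and let $\sigma'=c_2/10$. Within distance $R^{1/4}$ of $z$ we have $\|D^2f^k\|\le25^k$.

We first show that $|\lambda_1|>e^{\sigma'k}$. Suppose not. Triangularising $A$ unitarily over $\bC$ and rescaling one coordinate gives a norm with $|v|\le|v|'\le5^k|v|$ in which $A$ has norm at most $2e^{\sigma'k}$. Hence
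\[
|f^k(x)-z|'\le3e^{\sigma'k}|x-z|'+5^kR\qquad\text{whenever }|x-z|'\le R^{1/4}.
\]
For $x\in\gamma$, induction gives $|f^{ik}(x)-z|'\le5^kRe^{2\sigma'ik}$ as long as $ik\le N/(4\sigma')$. So $\diam f^j\gamma\le2\cdot25^kR^{1/2}\le\delta_0$ for all $0\le j\le N/(4\sigma')$. Proposition~\ref{prop:shrink}(a) then gives $\diam\gamma\le CR^{5/2}$, contrary to \eqref{eq:contra}.

Thus $|\lambda_1|>e^{\sigma'k}\ge4$ and $|\lambda_2|<1$, and both eigenvalues are real. Let $z_j=f^{\,j\bmod k}(z)$ for $|j|\le N$. The products over a full period have eigenvalues $\lambda_1,\lambda_2$ and norm at most $5^k$. So their spectral projections have norm at most $5^k$. Taking their eigenlines as $E^u_j$ and $E^s_j$, the sines of the angles are at least $5^{-k}$. Completing a partial product to full periods gives $u_{i,j}\ge5^{-k}$. Hence $(z_j)$ is $M$-split with $M=R^{-\beta/1000}$.

Choose $x,x'\in\gamma$ such that $v=x-x'$ has length $\diam\gamma$. Since $\diam f^k\gamma\le R$, we have $|Av|\le2R$. From $(A-\lambda_2)v=(\lambda_1-\lambda_2)v^u$ we get
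\[
|v^u|\le4e^{-\sigma'k}R\le|v|/2 .
\]
So the expanding side of $v$ is the past. By \eqref{eq:pi} there is $j\in[-N,0)$ with $R\pi_j\ge R^{\beta/3}$, and the one closest to $0$ has $R\pi_j\le R^{\beta/4}$. Lemma~\ref{lem:linear} gives
\[
\diam f^j\gamma\ge\frac{R^{\beta/3}e^{-\sigma k}}{3M}\ge R^{\beta/2}.
\]
But $\diam f^j\gamma\le CR^\beta$ by Proposition~\ref{prop:shrink}(b), a contradiction.

\subsection{The case $\eta_0N<k\le C_0N$}

Now $f^k$ need not be close to an affine map on $\gamma$. We will find an orbit whose tangent vector fails to grow between two times $m$ and $m+k$. We then shift both times until the later one is free, which will contradict \eqref{eq:free}. Put
\[
M=R^{-\eta_1},\qquad m=\lceil\eta_1N/10\rceil,\qquad n=m+k .
\]
Then $e^{c_1k}\ge M^{100}$, $e^{\sigma k}\le M^{1/10}$ and $n\le2C_0N$. As $b$ is smaller than an absolute constant, $b^{m/4}\le5^{-k}R^2$.

\smallskip
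\emph{Step 1: choice of an orbit.} Take $J$ from Lemma~\ref{lem:approx}(b) and write $\gamma_j=f^j\psi(J)$. Then
\[
\diam(\gamma_m\cup\gamma_n)\le2R,\qquad\diam\gamma_m\ge RM^{-1/2},\qquad|J|\ge R^2 .
\]
By Proposition~\ref{prop:shrink}(b), $\diam\gamma_j\le CR^\beta$ for $0\le j\le n$. Lemma~\ref{lem:length} with $L=\lfloor\beta N/4\rfloor$ gives $\len\gamma_j\le Cn^2\diam\gamma_j$ for these $j$.

For $x\in\gamma_0$ let $v_j$ be the tangent vectors in (H3), normalised by $|v_m|=1$. With respect to arclength on $\gamma_m$, the mean of $\sum_{j=0}^n|v_j|/\len\gamma_j$ is $(n+1)/\len\gamma_m$. Choose $x$ where the sum is at most its mean. Then
\begin{equation}
\label{eq:orbit}
|x_m-x_n|\le2R,\qquad|v_n|\le M,\qquad R|v_j|\le R^{\beta/2}\quad(0\le j\le n).
\end{equation}

\emph{Step 2: bound periods are split.} Suppose that $t$ is free, that $q\le2n$, and that all times strictly between $t$ and $t+q$ are bound. Let $G=Ce^{2\chi n}$. If $\chi\le\eta_1/(20C_0)$, then $G^3\le M$. By \eqref{eq:bound}, $\|Df^q(x_t)\|\ge2^q/G$. By Lemma~\ref{lem:upper}, $\|Df^i\|\le G2^i$ and $\|Df^{-i}\|\le G(2/b)^i$ on $\Lambda$ for $0\le i\le q$.

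Index the segment $x_t,\ldots,x_{t+q}$ by $0,\ldots,q$. Let $E^u_0$ and $E^s_0$ be the most expanded and most contracted lines of $Df^q(x_t)$, and push them forward. They are orthogonal at both ends. The bounds above give
\[
G^{-2}2^i\le u_{0,i}\le G2^i,\qquad s_{0,i}\le G(2/b)^{q-i}s_{0,q}\le G^2(b/2)^i .
\]
The sine of the angle at time $i$ is $b^i/(u_{0,i}s_{0,i})\ge G^{-3}$. So the segment is $M$-split, and
\begin{equation}
\label{eq:rate}
u_{i,j}\ge2^{j-i}/M\qquad(i\le j).
\end{equation}

Suppose also that $t+q$ is free. Decomposing $v_t$ along the two lines and using \eqref{eq:free},
\[
|v_{t+i}|\le M2^{-(q-i)}|v_{t+q}|+M|v_t|\le CMe^{-c_1(q-i)}|v_{t+q}|\qquad(0\le i\le q).
\]
Combining this with \eqref{eq:free} once more,
\begin{equation}
\label{eq:back}
|v_j|\le CMe^{-c_1(t'-j)}|v_{t'}|\qquad\text{whenever $t'\le2n$ is free and $0\le j\le t'$.}
\end{equation}

\emph{Step 3: shifting the two times.} Let $t^-$ be the last free time with $t^-\le n$. Let $t^+$ be the first free time in $(n,n+k]$, or $n+k$ if there is none. By Step 2, the sequence
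\[
z_j=x_{n+j},\qquad j\in I=[t^--n,\,t^+-n],
\]
is $M$-split. Both $x_m$ and $x_n$ are within $2R$ of $z_0$. Let $I'$ be the expanding side of $v_m$ for this sequence.

Suppose that $j\in I'$ and $R\pi_j\le R^{\beta/4}$. Then $j\le k$ by the definition of $I$. Also $j\ge-m$, by the last bound in \eqref{eq:pi} and $b^m\le R^8$. Lemma~\ref{lem:linear}, applied at $x_m$ and at $x_n$, gives
\begin{equation}
\label{eq:both}
|v_{m+j}|\ge\frac{\pi_j}{3M},\qquad|v_{n+j}|\le3M^5\pi_j .
\end{equation}
As $0\le m+j\le n$, the first inequality and \eqref{eq:orbit} improve our assumption to $R\pi_j\le3MR^{\beta/2}$. Since $\pi_0=1$ and consecutive $\pi_j$ have bounded ratios, the assumption holds throughout $I'$.

So let $j$ be the outer endpoint of $I'$, that is, $n+j=t^-$ or $n+j=t^+$. If $n+j$ is free, then \eqref{eq:both} and \eqref{eq:back} give
\[
|v_{n+j}|\le9M^6|v_{m+j}|\le CM^7e^{-c_1k}|v_{n+j}| .
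\]
Otherwise $j=k$, and \eqref{eq:orbit}, \eqref{eq:both} and \eqref{eq:rate} give $M\ge|v_{m+k}|\ge2^k/(3M^2)$. Both are impossible, because $2^k\ge e^{c_1k}\ge M^{100}$. This completes the proof of Proposition~\ref{prop:return}. \qed

\section{Measuring the holes}
\label{sec:holemeas}

From now on $z\in\Lambda$ is arbitrary, $\ve$ is small, $H_\ve=H_\ve(z)$ and $N=|\log\ve|$.

\subsection{The unstable arcs in a hole}

For almost every $x\in H_{2\ve}$, let $J_x$ be the closure of the component of $\{t\in\R:\psi_x(t)\in H_{2\ve}\}$ containing $0$. We call $\psi_x(J_x)$ a \emph{strand}.

\begin{lemma}
\label{lem:strand}
Almost every $J_x$ is compact. Outside a union of strands of measure at most $\ve^{20}$, every strand is \emph{good} in the following sense. For each $K\ge1$ there is $h_K>0$, depending only on $f$ and $K$, such that for small $\ve$ the curve $f^k\circ\psi_x$ is $h_KN$-tame on $J$ whenever
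\[
J\subset J_x,\qquad0\le k\le KN,\qquad\diam f^k\psi_x(J)\le2\ve^{1/2}.
\]
\end{lemma}

\begin{proof}
Suppose that $T$ is large and $y=x_{-T}$ satisfies $s(y)\ge e^{-c_2T/2}$. By Proposition~\ref{prop:shrink}(b), the $T$-th preimage of any compact part of the strand has diameter at most $Ce^{-c_2T}$. By Lemma~\ref{lem:size}, the parameter interval of the preimage of the strand under $\psi_y$ therefore lies in $\{|t|\le2Ce^{-c_2T}\}$. Its ellipse $E_{c_2T/3}$ lies in $\{|t|\le s(y)\}$. So $J_x$ is compact, and $f^{-T}\circ\psi_x$ is $c_2T/3$-tame on it. By the Borel--Cantelli lemma, almost every $x$ admits such a $T$.

Now take $T=\lceil K_0N\rceil$, with $K_0$ so large that $\mu(s<e^{-c_2T/2})\le\ve^{20}$. Discard the strands containing no $x$ with $s(x_{-T})\ge e^{-c_2T/2}$. For any other strand, and $J,k$ as in the statement, Proposition~\ref{prop:shrink}(b) gives $\diam f^j\psi_x(J)\le C\ve^{\beta/2}$ for $-T\le j\le k$. Apply Lemma~\ref{lem:tame} from time $-T$, with $L=\lfloor\beta N/8\rfloor$. As $(T+k)/L$ is bounded in terms of $K$, the lemma follows.
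\end{proof}

The strands form a measurable partition of $H_{2\ve}$, modulo null sets. Their endpoints lie on $\partial H_{2\ve}$, and the conditional measure on a strand is normalised Lebesgue measure on $J_x$.

We use a standard inequality of Remez type. Let $\phi$ be entire, let $S=\sup_J|\phi|>0$, and suppose that $|\phi|\le K'S$ on $E_1(J)$. Then
\begin{equation}
\label{eq:remez}
|\{t\in J:|\phi(t)|\le u\}|\le C(u/S)^\kappa|J|\qquad(u>0),
\end{equation}
with constants depending only on $K'$. Indeed, rescale $J$ to $[-1,1]$. By the theorems of Montel and Hurwitz, $\phi/S$ is then a monic polynomial of bounded degree times a function uniformly bounded away from zero on $J$.

By \eqref{eq:three}, the hypothesis holds with $K'=e^{2/h_K}$ whenever
\begin{equation}
\label{eq:hyp}
|\phi|\le1\ \text{ on }E_{h_KN}(J)\qquad\text{and}\qquad S\ge\ve^2 .
\end{equation}

\subsection{The measure of a hole and of its boundary layer}

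\begin{lemma}
\label{lem:mass}
There is $A>1$ such that, for all $z\in\Lambda$ and all small $\ve$,
\[
\ve^5\le\mu(H_\ve)\le\ve^\kappa\qquad\text{and}\qquad\mu\big(\dist(\cdot,\partial H_\ve)\le\ve^A\big)\le\mu(H_\ve)^3 .
\]
\end{lemma}

\begin{proof}
We start with the lower bound. The map $1-2X^2$ is locally eventually onto on $[-1,1]$, the constant $\delta_0$ is absolute, and $(a,b)$ is close to $(2,0)$. So every arc in $\Lambda$ of diameter at least $\delta_0$ has an image crossing $U=[0.4,0.6]\times[-2b,2b]$ from side to side. By Proposition~\ref{prop:shrink}(a), the same is true of every non-degenerate arc in $\Lambda$.

The rectangle $U$ is mapped hyperbolically across itself, with vertical contraction $O(b)$. Hence the $i$-th image of a crossing arc contains a crossing arc within vertical distance $2^{-i}$ of the local unstable manifold of $P$. In particular it passes within $2^{-i}$ of each $w\in W_0$.

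Fix one small disc of positive measure. Among its strands there is a family of positive measure which share a crossing time $n_0$, and whose parametrisations, rescaled to $[0,1]$, have uniformly bounded speed. On each of them, a proportion at least $C^{-1}10^{-i}$ is sent by $f^{n_0+i}$ into $H_{2^{1-i}}(w)$. By invariance, $\mu(H_u(w))\ge C^{-1}u^4$ for all $w\in W_0$ and $u<1$.

For general $z$, Lemma~\ref{lem:approx}(a) gives $w\in W_0$ and $m\le2N/|\log b|+C$ with $|f^m(w)-z|\le\ve/2$. As $b$ is small,
\[
\mu(H_\ve(z))\ge\mu(H_{5^{-m}\ve/2}(w))\ge\ve^5 .
\]

For the upper bounds, let $0\le r\le\ve$ and $0<u<\ve$. On a good strand put
\[
\phi(t)=(\psi_x(t)-z)\cdot(\psi_x(t)-z)-r^2,
\]
where the dot product is complex bilinear. At the endpoints of $J_x$ we have $\phi\ge3\ve^2$, so \eqref{eq:hyp} holds with $K=1$. If $t$ is real and $\big||\psi_x(t)-z|-r\big|\le u$, then $|\phi(t)|\le3\ve u$. Integrating \eqref{eq:remez} over the strands,
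\[
\mu\big(\{x:\big||x-z|-r\big|\le u\}\big)\le C(u/\ve)^\kappa+\ve^{20}.
\]
Taking $r=0$ and $u=\ve^2$ bounds $\mu(H_{\ve^2})$ by a positive power of $\ve$. Taking $r=\ve$ and $u=\ve^A$, with $A$ large, bounds the boundary layer by $2\ve^{20}\le\mu(H_\ve)^3$.
\end{proof}

\subsection{Short returns}

\begin{proposition}
\label{prop:short}
For each $K\ge1$ there are $C,\kappa>0$ such that for all $z\in\Lambda$, all small $\ve$ and $1\le k\le KN$,
\[
\mu(H_\ve\cap f^{-k}H_\ve)\le Ce^{-\kappa k}\mu(H_{2\ve})+\ve^{20}.
\]
\end{proposition}

\begin{proof}
We may assume that $k$ is large. Let $\gamma=\psi_x(J_x)$ be a good strand which meets both $H_\ve$ and $f^{-k}H_\ve$. Then $\diam\gamma\ge\ve$. It suffices to show that $f^{-k}H_\ve$ has conditional measure at most $Ce^{-\kappa k}$ on $\gamma$. For $J\subset J_x$ put $S(J)=\max_J|f^k\circ\psi_x-z|$.

If $\diam f^k\gamma\le\ve^{1/2}$, take $J=J_x$. Proposition~\ref{prop:return} applies and gives
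\[
\ve\le Ce^{-\sigma k}\diam(\gamma\cup f^k\gamma)\le Ce^{-\sigma k}\max\{2\ve,S(J)\}.
\]
So $S(J)\ge C^{-1}e^{\sigma k}\ve$.

If $\diam f^k\gamma>\ve^{1/2}$, cut $J_x$ into finitely many intervals $J$ whose images $f^k\psi_x(J)$ have diameter between $\ve^{1/2}$ and $2\ve^{1/2}$. On each of them $S(J)\ge\frac12\ve^{1/2}\ge\frac12e^{k/(2K)}\ve$.

In both cases $f^k\circ\psi_x$ is $h_KN$-tame on $J$. Let $e$ be the unit vector from $z$ towards a farthest point of $f^k\psi_x(J)$, and let $\phi=(f^k\circ\psi_x-z)\cdot e$. If $f^k\psi_x(J)$ meets $H_\ve$, then \eqref{eq:hyp} holds with $S=S(J)$. Parameters mapped into $H_\ve$ have $|\phi|\le\ve$. By \eqref{eq:remez} they form a proportion at most $C(\ve/S(J))^\kappa$ of $J$. Summing over $J$ finishes the proof.
\end{proof}

\section{Functional framework for the tower with a hole}
\label{sec:functional}

Write $H=H_\ve(z)$, $v=\mu(H)$, $\theta=\theta(H)$ and $g=\lfloor N^2\rfloor$. By Lemma~\ref{lem:mass}, $e^{-\kappa g}$ is smaller than any power of $v$. Towers with holes are studied in \cite{DWY}, and the formula we derive is of the type found by Keller and Liverani \cite{KL}. We give a direct argument, since we need uniformity in the centre and in time.

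\subsection{Approximation by cylinders}

Let $\bP$ be the normalised restriction of $\mu_\Delta$ to one cyclic class, and let $\rho$ be its density on the quotient tower. Since $\mu$ is ergodic for every power of $f$, we have $\pi_*\bP=\mu$. The function $\Lp^n\rho$ is supported on one class, where it lies between $C^{-1}$ and $C$.

Let $S$ be a union of $n$-cylinders and $\phi=\Lp^n(1_S\rho)$, so that $\|\phi\|_*\le C$. On each element of $\cM$, $\phi$ is a sum of positive functions with uniformly Lipschitz logarithms. Hence $\|\phi\|\le C\|\phi\|_*$, and (T3) gives
\begin{equation}
\label{eq:gap}
\|\Lp^j\phi-\bP(S)\Lp^{n+j}\rho\|_*\le Ce^{-\kappa j}\|\phi\|_* .
\end{equation}
So for any event $V$ determined by the itinerary from time $n+j$ onwards,
\begin{equation}
\label{eq:mix}
|\bP(S\cap V)-\bP(S)\bP(V)|\le Ce^{-\kappa j}\|\phi\|_* .
\end{equation}

Fix $K_1$ so large that, for $k=\lceil K_1N\rceil$, the bound in (T2) is at most $\ve^A$. Let $G^-$ be the union of the $2k$-cylinders $Z$ with $\pi(F^kZ)\subset H$, and $G^+$ the union of those for which $\pi(F^kZ)$ meets $H$. Put $G^\pm_j=F^{-j}G^\pm$ and $B_j=F^{-j-k}\pi^{-1}H$. By Lemma~\ref{lem:mass},
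\begin{equation}
\label{eq:sandwich}
G^-_j\subset B_j\subset G^+_j,\qquad\bP(G^+_j\setminus G^-_j)\le v^3 .
\end{equation}
The events $B_j$ have the same joint law under $\bP$ as the events $f^{-j}H$ under $\mu$.

\begin{proof}[Proof of Theorem~\ref{thm:returns}]
By \eqref{eq:mix} and \eqref{eq:sandwich}, for $j\ge2k$,
\[
\mu(H\cap f^{-j}H)\le(v+v^3)^2+Ce^{-\kappa(j-2k)}.
\]
As $v\ge\ve^5$, there is a fixed $K$ such that this is at most $2v^2$ for all $j\ge KN$. For $j\le KN$ use Proposition~\ref{prop:short} and $\ve^{20}\le v^2$.
\end{proof}

\subsection{The survival probability}

Let $G$ be either $G^-$ or $G^+$. Put $S_n=\bigcap_{j=1}^nG_j^c$, which is the whole space for $n\le0$. Let $p_n=\bP(S_n)$ and, for $n\ge-2k$, let $\phi_n=\Lp^{n+2k}(1_{S_n}\rho)$.

\begin{lemma}
\label{lem:cone}
There is $C_*$ such that, for small $\ve$ and all $n\ge-2k$,
\[
p_n\ge(1-v^{1/3})p_{n-1}\qquad\text{and}\qquad\|\phi_n\|_*\le C_*p_n .
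\]
\end{lemma}

\begin{proof}
Let $C_*=4\sup_n\|\Lp^n\rho\|_*$. Fix $j_0$ for which the factor $Ce^{-\kappa j_0}$ in \eqref{eq:gap} is at most $1/4$. Both claims hold for $n\le0$. Let $n\ge1$ and assume them for smaller indices. Then $p_{n-2k}\le2p_{n-1}$, since $kv^{1/3}$ is small. By the Cauchy--Schwarz inequality and $\int e^{2\varsigma\ell}d\bar m<\infty$,
\[
p_{n-1}-p_n\le\bP(S_{n-2k}\cap G_n)=\int_G\phi_{n-2k}\,d\bar m\le C\|\phi_{n-2k}\|_*\bP(G_n)^{1/2}\le CC_*v^{1/2}p_{n-1}.
\]
This proves the first claim, and hence $p_{n-j_0}\le2p_n$. Since $0\le\phi_n\le\Lp^{j_0}\phi_{n-j_0}$, the estimate \eqref{eq:gap} gives
\[
\|\phi_n\|_*\le\tfrac14C_*p_{n-j_0}+\tfrac14\|\phi_{n-j_0}\|_*\le C_*p_n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By \eqref{eq:mix} and Lemma~\ref{lem:cone}, if $V$ is determined by the $G_j$ with $j\ge n+g$, then
\begin{equation}
\label{eq:cond}
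\bP(S_n\cap V)=p_n\big(\bP(V)+O(v^3)\big).
\end{equation}
For $n>3g$ put
\[
V=G_n\setminus\bigcup_{n-g\le j<n}G_j,\qquad V'=G_n\cap\bigcup_{n-2g<j<n-g}G_j .
\]
Then
\[
S_{n-1}\cap G_n\ \subset\ S_{n-2g}\cap V\ \subset\ (S_{n-1}\cap G_n)\cup(S_{n-3g}\cap V').
\]
By invariance of $\mu$,
\[
\mu\Big(f^{-g}H\setminus\bigcup_{j=0}^{g-1}f^{-j}H\Big)=\mu\Big(\bigcup_{j=0}^gf^{-j}H\Big)-\mu\Big(\bigcup_{j=1}^gf^{-j}H\Big)=\theta v .
\]
So $\bP(V)=\theta v+O(gv^3)$ by \eqref{eq:sandwich}, while $\bP(V')=O(gv^2)$ by \eqref{eq:mix}. By Lemma~\ref{lem:cone}, both $p_{n-2g}$ and $p_{n-3g}$ equal $p_{n-1}(1+O(gv^{1/3}))$. Applying \eqref{eq:cond} to $V$ and $V'$, we obtain
\[
1-p_n/p_{n-1}=\theta v+O(gv^{4/3})\qquad(n>3g).
\]
Also $1-p_{3g}=O(gv)$. Summing logarithms, for all $n\ge1$,
\[
-\log p_n=n\theta v+O(ngv^{4/3}+gv).
\]
By \eqref{eq:sandwich}, $\mu(r_H>n)$ lies between the values of $p_n$ for $G^+$ and $G^-$. This proves \eqref{eq:survival}.

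Summing Theorem~\ref{thm:returns} over the times from $p(H)$ to $g$ gives $1-\theta\le CQ(H)e^{-\kappa p(H)}+2gv$. This is one half of \eqref{eq:theta}.

For the other half, take $j_1=\lceil C\log(2Q(H))\rceil$ with $C$ large. By Lemma~\ref{lem:mass}, $j_1=O(N)$, so $j_1\le g$. By Theorem~\ref{thm:returns}, a subset of $H$ of measure at least $v/2$ makes no visit to $H$ at times in $(j_1,2g]$. Each of its points has a last visit in $[0,j_1]$, at which it lies in $H\cap\{r_H>g\}$. Hence $v/2\le(j_1+1)\theta v$, which completes \eqref{eq:theta}.

In particular $\theta\ge1/(CN)$. For $n=\lfloor t/(\theta v)\rfloor$, \eqref{eq:survival} therefore gives
\[
-\log\mu(r_H>n)=t+O(tN\ve^\kappa+N^2v),
\]
which is the last assertion.
\end{proof}

\section{Completion of the proofs of Theorems~\ref{thm:main} and~\ref{thm:HTS}}
\label{sec:completion}

Let $n\to\infty$ in \eqref{eq:survival}, or take $n=\lfloor tv^{-\alpha}\rfloor$ and use $v\le\ve^\kappa$. As $\ve\to0$ this gives
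\begin{equation}
\label{eq:reduce}
\frac{\mathfrak e(H)}{\mu(H)}=\theta(H)+o(1),\qquad L_{\alpha,t}(H)=\theta(H)+o(1).
\end{equation}
It remains to estimate $\theta(H)$, and to prove the Poisson law.

\subsection{Choice of the radii}

The function $\Phi(s)=-\log\mu(H_{e^{-s}}(z))$ is non-negative and non-decreasing, and $\Phi(s)\le5s$ for large $s$. For fixed $u\ge0$,
\[
\int_0^T\big(\Phi(s+u)-\Phi(s-\log2)\big)\,ds\le(u+\log2)\,\Phi(T+u).
\]
By Markov's inequality, for $Q>1$ the set
\begin{equation}
\label{eq:badradii}
\{\ve:\mu(H_{2\ve}(z))>Q\,\mu(H_{e^{-u}\ve}(z))\}
\end{equation}
has upper logarithmic density at most $5(u+\log2)/\log Q$.

Suppose that $z$ is not periodic. By continuity, $p(H_\ve(z))\to\infty$ as $\ve\to0$. With $\kappa$ as in \eqref{eq:theta}, define
\[
\cE_z=\{\ve\in(0,1):Q(H_\ve(z))\le e^{\kappa p(H_\ve(z))/2}\}.
\]
For each fixed $Q$, this set contains all small $\ve$ with $Q(H_\ve(z))\le Q$. So by \eqref{eq:badradii} with $u=0$ it has logarithmic density one. By \eqref{eq:theta}, $\theta(H_\ve(z))\to1$ as $\ve\to0$ in $\cE_z$.

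Suppose that $z$ has period $p$. Then $H_{5^{-p}\ve}(z)\subset H_\ve(z)\cap f^{-p}H_\ve(z)$. Take $u=p\log5$, and take $Q$ so large that the set \eqref{eq:badradii} has upper density at most $\delta$. For small $\ve$ outside it, this inclusion and \eqref{eq:theta} give
\[
\frac1{C\log(2Q)}\le\theta(H_\ve(z))\le1-\frac1Q .
\]
With \eqref{eq:reduce}, this proves Theorem~\ref{thm:main} and the first assertion of Theorem~\ref{thm:HTS}.

\subsection{The Poisson law}

Let $z$ be non-periodic and $\ve\to0$ in $\cE_z$, so that $\theta\to1$. Put $n=\lfloor t/v\rfloor$ and
\[
V_j=G^-_j\setminus\bigcup_{i=1}^gG^-_{j+i}.
\]
Then $V_j\subset B_j$ and $\bP(V_j)=\theta v+O(gv^3)$. So $\sum_{j=1}^n1_{B_j}$ and $\sum_{j=1}^n1_{V_j}$ agree outside a set of probability $t(1-\theta)+o(1)=o(1)$.

Fix $q\ge1$, and consider $\bP(V_{j_1}\cap\dots\cap V_{j_q})$ for $1\le j_1<\dots<j_q\le n$. It vanishes if some gap $j_{i+1}-j_i$ is at most $g$. If all gaps exceed $2g$, repeated use of \eqref{eq:mix} shows that it equals $(1+o(1))v^q$, uniformly. There are $O(gn^{q-1})$ remaining tuples. Each contributes $O(v^q)$, by \eqref{eq:mix} applied to the events $G^-_{j_i}$. The sum over all tuples therefore tends to $t^q/q!$. By the method of factorial moments, $\sum_{j=1}^n1_{V_j}$ converges to the Poisson law with mean $t$. This completes the proof of Theorem~\ref{thm:HTS}. \qed

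\end{document}
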